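\documentclass[11pt]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}

\begin{document}

\title[Change of parameters in Macdonald functions]{Change of parameters in Macdonald functions and the Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Macdonald functions $P_\mu(q,t)$ occur in $P_\la(q,t^k)$. The criterion is the nonvanishing of one Littlewood-Richardson coefficient, and it is the same for Hall-Littlewood and Jack functions. This gives the exact support of the expansion in the positivity conjecture of Anshelevich and Huang. We also find the leading term of every nonzero coefficient at $t=1$ and show that it is positive.
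\end{abstract}
\maketitle

\section{Introduction}
Let $P_\la$ and $Q_\la$ be the two dual families of Macdonald functions, and let $k$ be a positive integer. Evaluating one set of variables in Cauchy's identity at $1,t,\dots,t^{k-1}$ gives
\begin{equation}\label{E:onerow}
Q_{(n)}(x;q,t^k)=\sum_{\mu\vdash n}P_\mu(1,t,\dots,t^{k-1};q,t)\,Q_\mu(x;q,t).
\end{equation}
The dominance order allows every $\mu$ on the right, but only those with at most $k$ rows survive. It is natural to ask what happens for an arbitrary partition $\la$, that is, which coefficients vanish in
\begin{equation}\label{E:change}
P_\la(q,t^k)=\sum_\mu K_{\la\mu}(q,t)\,P_\mu(q,t).
\end{equation}
Deal the rows of $\mu$ in turn into $k$ partitions $\mu^{[a]}=(\mu_a,\mu_{a+k},\mu_{a+2k},\dots)$. We prove (Corollary \ref{C:support}) that
\begin{equation}\label{E:answer}
K_{\la\mu}(q,t)\neq0\quad\Longleftrightarrow\quad s_\la\ \text{ occurs in }\ s_{\mu^{[1]}}s_{\mu^{[2]}}\cdots s_{\mu^{[k]}} .
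\end{equation}
The same criterion holds for Hall-Littlewood functions. It also holds for the expansion of the Jack function $P^{(\al)}_\la$ in the $P^{(k\al)}_\mu$, where the coefficients are rational functions of $\al$.

Three positivity conjectures motivate the question. Stanley \cite{St} conjectured that the structure constants of Jack functions are positive, and that they are nonzero exactly when the Littlewood-Richardson coefficients are. Haglund conjectured a strong form of Schur positivity for $P_\la(q,q^k)$, and Yoo proved it for some families of shapes \cite{Y}. Recently Anshelevich and Huang \cite{AH} conjectured that $P_\la^{(\al)}$ is a nonnegative combination of the $P_\mu^{(k\al)}$ for every $\al>0$. They proved this for $(\al,k)=(1,2)$ and $(1/2,2)$, and found the support when $\al=1$ and $\la$ is a hook.

Other special cases of (\ref{E:change}) have appeared in different settings. For $k=2$ and rectangular $\mu$, the coefficient is one of the vanishing integrals of Rains and Vazirani \cite{RV}. The change of the Hall-Littlewood parameter is studied in \cite{BDHT}. For structure constants, Safonkin \cite{Sa} has announced a product formula in multiplicity one. We know of no earlier description of the support of (\ref{E:change}) for general shapes.

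Our main result, Theorem \ref{T:main}, is more general than (\ref{E:answer}). It allows a product of Macdonald functions on the left and any two commensurable parameters. It also gives the exact order at $t=1$ of each nonzero coefficient. The leading term is a positive combination of products of Euler characteristics, with no cancellation. We do not prove any of the three conjectures in full. For that of Anshelevich and Huang we show that the coefficients excluded by (\ref{E:answer}) vanish for every $\al$, and that each of the others is positive when $\al$ is large enough or small enough. Its sign for intermediate $\al$ remains open.

Cai and Jing realized rectangular Jack functions by vertex operators \cite{CJ1}, and derived the triangularity of Macdonald functions from the zero mode of a single vertex operator \cite{CJ2}. We use one vertex operator for each column of each partition, following the integral formula of Awata, Odake and Shiraishi \cite{AOS}. When $t$ is a power of $q$, the relevant modes satisfy the Serre relations of a Kac-Moody algebra, and the change of parameter becomes a multiple bond in its Dynkin diagram. Reineke's Harder-Narasimhan identity \cite{Re} then gives the vanishing. Serre relations for screening operators are classical \cite{BMP}. Sums over trees for Euler characteristics of quiver moduli, which we adapt for the converse, appear in \cite{MPS, RSW}.

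Section 2 fixes notation and recalls the integral formula. Section 3 proves a general theorem on the constant terms attached to a quiver with a group action. Section 4 applies it to Hall-Littlewood, Jack and Macdonald functions, and ends with the two-row case.

\section{Partitions and Macdonald functions}
We follow \cite{M}. A partition $\la$ has weight $|\la|$, length $\ell(\la)$, conjugate $\la'$ and multiplicities $m_i(\la)$. The union $\la\cup\mu$ has the rows of both partitions, so that $(\la\cup\mu)'=\la'+\mu'$. The Schur functions $s_\la$ are orthonormal for the scalar product $\langle\ ,\ \rangle$. Put
$$S_{\mu,k}=\prod_{a=1}^k s_{(\mu_a,\mu_{a+k},\mu_{a+2k},\dots)},$$
and write $\la\geq_k\mu$ if $\langle s_\la,S_{\mu,k}\rangle\neq0$. This relation is equality for $k=1$ and dominance for $k\geq\ell(\mu)$. A theorem of Lam, Postnikov and Pylyavskyy \cite{LPP} says that
\begin{equation}\label{E:LPP}
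S_{\mu,k}-s_{\nu^1}\cdots s_{\nu^k}\ \text{ is Schur nonnegative whenever }\ \nu^1\cup\dots\cup\nu^k=\mu .
\end{equation}

Let $0\leq q<1$ and $0<t<1$. For an integer $c\geq0$ set
$$\pi_c(\xi)=\frac{(t^c\xi;q)_\infty}{(\xi;q)_\infty}=\exp\Big(\sum_{n\geq1}\frac{1-t^{cn}}{1-q^n}\,\frac{\xi^n}{n}\Big),\qquad \pi_{-c}(\xi)=\frac1{\pi_c(\xi)} .$$
Let $\Pi(x,y)=\prod_{i,j}\pi_1(x_iy_j)$ and $\Delta(y)=\prod_{i\neq j}\pi_{-1}(y_j/y_i)$. Integrals are taken over tori with normalized Haar measure. We use Cauchy's identity $\Pi(x,y)=\sum_\la b_\la P_\la(x)P_\la(y)$, where
$$b_\la=\prod_{s\in\la}\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},$$
and the orthogonality $\int P_\la(y)P_\mu(y^{-1})\Delta(y)=0$ for $\la\neq\mu$ \cite[VI, (4.13), (6.19), (9.5)]{M}. For $\la=\mu$ and $\ell(\la)$ variables we denote this integral by $\|P_\la\|^2$.

Put $\tau=(1-t)/(1-q)$. We write $f\asymp\tau^e$ if, for each $q\in[0,1)$,
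$$\lim_{t\to1^-}f/\tau^e=C(q),$$
where $C$ is a rational function which is finite and positive on the closed interval $[0,1]$. This property is unchanged when $t$ is replaced by a power of $t$ in $f$.

The formula for $b_\la$ gives $b_\la\asymp\tau^{\ell(\la)}$, with limit $\prod_i m_i(\la)!\prod_{i\leq\ell(\la)}\frac{1-q}{1-q^{\la_i}}$. We also have $\|P_\la\|^2\asymp\tau^0$, because $P_\la$ tends to the monomial function and $\Delta$ tends boundedly to $1$ almost everywhere.

The next lemma is a form of the integral representation in \cite{AOS}, with one variable for each box.

\begin{lemma}\label{L:integral}
Let $y^0=x$ be a finite set of variables, and let $y^j$ consist of $\la'_j$ variables for $1\leq j\leq\la_1$. Integrating over $y^1,y^2,\dots$ on tori with $|x|<|y^1|<|y^2|<\cdots$, we have
$$\int\prod_{j=1}^{\la_1}\Big(\Pi\big(y^{j-1},(y^j)^{-1}\big)\,\Delta(y^j)\prod_iy^j_i\Big)=N_\la(t)\,P_\la(x;q,t),$$
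where $N_\la(t)>0$ and $N_\la(t)\asymp\tau^{|\la|}$.
\end{lemma}
\begin{proof}
Let $\bar\la$ be $\la$ with its first column removed. By induction, the integrals over $y^2,y^3,\dots$ give $N_{\bar\la}P_{\bar\la}(y^1)$. Moreover $P_{\bar\la}(y^1)\prod_iy_i^1=P_\la(y^1)$. Cauchy's identity and orthogonality now give the formula with $N_\la=b_\la\|P_\la\|^2N_{\bar\la}$.
\end{proof}

The Jack function $P_\la^{(1/\theta)}$ is the limit of $P_\la(q,q^\theta)$ as $q\to1$. Leading terms pass to this limit.

\begin{lemma}\label{L:limit}
Let $K(q,t)$ be a polynomial in $t$ and in the monomial coefficients of finitely many functions $P_\kappa(q,t^c)$. If $K\asymp\tau^e$ with limit $C(q)$, then
$$\lim_{q\to1}K(q,q^\theta)=C(1)\,\theta^e+O(\theta^{e+1})\qquad(\theta\to0).$$
\end{lemma}
\begin{proof}
By \cite[VI, (6.24)(ii), (7.13$'$)]{M}, each monomial coefficient is a sum of products of ratios $(1-q^at^l)/(1-q^{a'}t^{l'})$ with $a'\geq1$. Put $q=\exp(-\eta)$ and $t=q^\theta$. These ratios, and hence $K$, are holomorphic in $(\eta,\theta)$ near $(0,0)$. For small $\eta>0$ the Taylor series of $K$ in $\theta$ begins with $C(q)\big(\eta\theta/(1-q)\big)^e$. Now let $\eta\to0$.
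\end{proof}

\section{Constant terms attached to a quiver}
Let $\Omega$ be a finite quiver without oriented cycles, and let a finite group $G$ act on it. Representations are complex and finite dimensional. The Euler form is given on vertices by
$$(\hu,\hv)_\Omega=\delta_{\hu\hv}-\#\{\text{arrows }\hu\to\hv\},$$
and $(\dim M,\dim M')_\Omega=\dim\mathrm{Hom}(M,M')-\dim\mathrm{Ext}^1(M,M')$.

Let $I$ be the set of $G$-orbits of vertices. We order $I$ so that every arrow goes to a later orbit. This is possible because the length of the longest path ending at a vertex is $G$-invariant. For orbits $u\ni\hu$ and $v\ni\hv$ define
\begin{equation}\label{E:form}
(u,v)=\sum_{g\in G}(g\hu,\hv)_\Omega=k_u\sum_{\hu'\in u}(\hu',\hv)_\Omega=k_v\sum_{\hv'\in v}(\hu,\hv')_\Omega ,
\end{equation}
where $k_u=(u,u)$ is the order of the stabilizer of $\hu$. We extend this form bilinearly to $\mathbb Z^I$. The numbers $a_{uv}=\big((u,v)+(v,u)\big)/k_u$ form a symmetrizable generalized Cartan matrix.

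The \emph{type} of a representation is the vector $d\in\mathbb N^I$ of its total dimensions on the orbits. Fix a linear function $\chi:\mathbb Z^I\to\mathbb Z$. The \emph{slope} of $d\neq0$ is $\chi(d)/\sum_ud_u$. A representation is \emph{semistable} if no nonzero subrepresentation has larger slope, and \emph{stable} if every nonzero proper one has smaller slope.

Let $B$ be a nonempty finite set whose elements have colors $u_i\in I$. It has a type in the obvious sense, so $\chi(B)$ is defined. We call $B$ \emph{admissible} if $\chi(B)=0$ and some semistable representation has the same type as $B$. Taking direct sums shows that a disjoint union of admissible sets is admissible. Put $\ga_{ij}=-(u_i,u_j)$ and
\begin{equation}\label{E:Z}
F_B=\prod_{i\in B}z_i^{\chi(u_i)}\prod_{i\neq j}\pi_{\ga_{ij}}(z_j/z_i),\qquad Z_B=\int F_B .
\end{equation}
Here variables of the same color have the same modulus, and later colors have smaller modulus.

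\begin{theorem}\label{T:quiver}
(1) If $B$ is not admissible, then $Z_B=0$.\\
(2) If $B$ is admissible, and $m$ is the largest number of admissible sets into which it can be partitioned, then $Z_B\asymp\tau^{|B|-m}$.
\end{theorem}

Both parts use the Harder-Narasimhan filtration (see \cite{Re}). Every representation has a unique filtration with semistable subquotients whose slopes increase strictly from the top quotient to the bottom subrepresentation. Also, $\mathrm{Hom}(M,M')=0$ if $M$ and $M'$ are semistable and $M$ has the larger slope.

We begin with (1). The integral $Z_B$ is holomorphic for $|t|<1$ and continuous in $q$. It therefore suffices to treat $0<q<1$ and $t=q^\theta$, where $\theta$ is a positive integer. Then $\pi_{\pm c}(\xi)=(\xi;q)_{c\theta}^{\mp1}$. So $F_B$ is rational, and it has no poles between variables of the same color.

Let $\mathcal A$ be the free associative algebra on letters $E_u$, $u\in I$. For a word $E_{u_1}\cdots E_{u_n}$, color $B=\{1,\dots,n\}$ by the $u_i$ and set
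$$\phi(E_{u_1}\cdots E_{u_n})=\int_{|z_1|\gg\dots\gg|z_n|}F_B .$$
This defines a linear functional on $\mathcal A$. One may think of $E_u$ as a fixed mode of a vertex operator, and of $\phi$ as a vacuum expectation. Let $\mathcal J$ be the two-sided ideal generated by the Serre elements $(\mathrm{ad}\,E_u)^{1-a_{uv}}E_v$, $u\neq v$.

\begin{lemma}\label{L:serre}
(1) The functional $\phi$ vanishes on $\mathcal J$.\\
(2) Let $w',w''$ be words of types $d',d''$. If $\chi(d')<0$ and $(d'',d')\leq0$, then $\phi(w'w'')=0$.
\end{lemma}
\begin{proof}
(1) Put $p=1-a_{uv}$, and insert $\sum_j(-1)^j\binom pjE_u^{p-j}E_vE_u^j$ between two words. Let $z$ be the variable of $E_v$, and $z_1,\dots,z_p$ those of the inserted letters $E_u$. Applying $\phi$ means integrating each of $z_1,\dots,z_p$ over a large circle minus a small circle, with the remaining variables other than $z$ far from this annulus.

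If $a_{uv}=0$ there is no pole in the annulus. Otherwise the poles are simple and lie at $z_i=q^{\pm j_i}z$ with $0\leq j_i<(p-1)k_u\theta$. The sign depends only on the direction of the arrows between $u$ and $v$. In each multiple residue, two of the $p$ integers $j_i$, say $j_i$ and $j_{i'}$, differ by less than $k_u\theta$. The factor $(z_i/z_{i'};q)_{k_u\theta}(z_{i'}/z_i;q)_{k_u\theta}$ of $F_B$ then makes that residue zero.

(2) Multiply the variables of $w'$ by $R>1$. The integral does not change. For $i$ in $w''$ and $j$ in $w'$, the factor $\pi_{\ga_{ij}}(z_j/z_i)$ is $O(R^{\theta(u_i,u_j)})$, and all other factors $\pi$ stay bounded. Hence $F_B=O(R^{\chi(d')+\theta(d'',d')})$, which tends to $0$ as $R\to\infty$.
\end{proof}

Let $\mathcal H$ be the algebra of constructible functions on isomorphism classes of representations of $\Omega$. The value of the product $fg$ at $M$ is the integral of $f(M/M')g(M')$ over the subrepresentations $M'\subset M$, with respect to the Euler characteristic. Let $e_{\hu}$ be the characteristic function of the simple representation at $\hu$.

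By a theorem of Schofield (see \cite[\S10]{Lu}), the $e_{\hu}$ generate a subalgebra isomorphic to $U(\mathfrak n_\Omega)$. Here $\mathfrak n_\Omega$ is the positive part of the Kac-Moody algebra $\mathfrak g_\Omega$ of the underlying graph, and the $e_{\hu}$ correspond to its Chevalley generators. Define a homomorphism
$$\rho:\mathcal A\to\mathcal H,\qquad \rho(E_u)=\sum_{\hu\in u}e_{\hu} .$$

\begin{lemma}\label{L:kernel}
We have $\ker\rho\subset\mathcal J$.
\end{lemma}
\begin{proof}
In $\mathfrak g_\Omega$ let $e_u,f_u,h_u$ be the sums of the Chevalley generators over the orbit $u$. By (\ref{E:form}),
$$[e_u,f_v]=\delta_{uv}h_u,\qquad [h_u,e_v]=a_{uv}e_v,\qquad [h_u,f_v]=-a_{uv}f_v .$$
Let $\tilde{\mathfrak g}$ be the auxiliary Lie algebra of the matrix $(a_{uv})$ \cite[\S1.2]{Ka}. Its positive part $\tilde{\mathfrak n}$ is free, and $U(\tilde{\mathfrak n})=\mathcal A$.

The kernel $\mathfrak r$ of $\tilde{\mathfrak n}\to\mathfrak n_\Omega$ is graded by $\mathbb N^I$ and contains no generator. The relations above show that it is stable under each $\mathrm{ad}\,f_u$. Thus $\mathfrak r$ is an ideal of $\tilde{\mathfrak g}$ contained in $\tilde{\mathfrak n}$. By the Gabber-Kac theorem \cite[Theorem 9.11]{Ka}, such an ideal lies in the ideal of $\tilde{\mathfrak n}$ generated by the Serre elements. Finally $U(\tilde{\mathfrak n}/\mathfrak r)$ embeds in $U(\mathfrak n_\Omega)$, so $\mathfrak r$ generates $\ker\rho$.
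\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quiver}(1)]
For $d\in\mathbb N^I$ let $E^{(d)}=\prod_uE_u^{d_u}/d_u!$, with the factors in the order of $I$. A representation of type $d$ has exactly one filtration whose subquotients, from the top, are supported on the successive orbits. So $\rho(E^{(d)})$ is the characteristic function of all representations of type $d$. Define $H_d\in\mathcal A$, homogeneous of type $d$, recursively by
\begin{equation}\label{E:HN}
E^{(d)}=\sum H_{d^1}H_{d^2}\cdots H_{d^r},
\end{equation}
summed over the decompositions $d=d^1+\dots+d^r$ with strictly increasing slopes. By the Harder-Narasimhan filtration and induction, $\rho(H_d)$ is the characteristic function of the semistable representations of type $d$. If there are none, then $H_d\in\mathcal J$ by Lemma \ref{L:kernel}.

Now let $d$ be the type of a set $B$ which is not admissible. If $\chi(d)\neq0$, then $Z_B=0$ by homogeneity. Let $\chi(d)=0$. Since $Z_B=\phi(E^{(d)})\prod_ud_u!$, it suffices to show that $\phi$ kills each term of (\ref{E:HN}).

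By Lemma \ref{L:serre}(1) we may assume that each $d^a$ is the type of a semistable representation $M_a$. Then $r\geq2$, and so $\chi(d^r)>0$. For $g\in G$ the twist $gM_r$ is semistable with the same slope as $M_r$. Hence for $a<r$,
$$(d^r,d^a)=\sum_{g\in G}(\dim gM_r,\dim M_a)_\Omega=-\sum_{g\in G}\dim\mathrm{Ext}^1(gM_r,M_a)\leq0 .$$
Lemma \ref{L:serre}(2) applies with $d''=d^r$ and $d'=d-d^r$.
\end{proof}

For (2) we need to evaluate a signed sum over trees. Call an admissible set \emph{minimal} if it is not the disjoint union of two admissible sets. Let $\chi(B)=0$, and let $T$ be a tree on $B$ with directed edges. For an edge $(i,j)$, let $n_{ij}$ be the value of $\chi$ on the component containing $i$ after this edge is removed. We call $T$ a \emph{flow tree} if all $n_{ij}$ are positive.

Fix a linear order $\prec$ on $B$ and a \emph{lift}, that is, a choice of vertices $\hu_i\in u_i$. Put $\hat\ga_{ij}=-(\hu_i,\hu_j)_\Omega$. For $A\subset B$, take the vector space with basis $A$ and place the vector $i$ at the vertex $\hu_i$. Let $V_A$ be the space of representations on it in which every arrow sends $i$ into the span of the vectors $j\succ i$.

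\begin{lemma}\label{L:trees}
Let $B$ be minimal, and put
$$\hat c=\sum_T\prod_{(i,j)\in T}\hat\ga_{ij},$$
summed over the flow trees all of whose edges satisfy $i\prec j$. Then $\hat c$ is the Euler characteristic of a smooth projective variety $X$ without odd cohomology. In particular $\hat c\geq0$. If $V_B$ contains a semistable representation, then $\hat c>0$.
\end{lemma}
\begin{proof}
Write $[Y]\in\mathbb Z[v]$ for the virtual Poincar\'e polynomial of a constructible set $Y$. It is additive and multiplicative, and it is the usual Poincar\'e polynomial when $Y$ is smooth and projective. Put $L=[\mathbb C]=v^2$. Let $U_A$ be the group of unitriangular base changes at the vertices, which acts on $V_A$, and put $s(A)=[V_A^{ss}]/[U_A]$. Let $\hat\ga(A,A')$ be the sum of the $\hat\ga_{ij}$ with $i\in A$, $j\in A'$ and $i\prec j$. We claim that
\begin{equation}\label{E:rec}
L^{\hat\ga(A,A)}=\sum L^{\sum_{a<b}\hat\ga(A_a,A_b)}\,s(A_1)\cdots s(A_r),
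\end{equation}
summed over the ordered set partitions of $A$ with strictly increasing slopes.

The left side is $[V_A]/[U_A]$. We sort the points of $V_A$ by the $U_A$-orbit of their Harder-Narasimhan flag. Each orbit is a Schubert cell and contains exactly one coordinate flag, given by an ordered set partition $(A_1,\dots,A_r)$. Its contribution is $[Y]/[U']$, where $Y$ is the set of points having that coordinate flag, and $U'$ is the stabilizer of the flag. Now $Y$ is $\prod_aV_{A_a}^{ss}$ times an affine space, and $U'$ is $\prod_aU_{A_a}$ times an affine space. The dimensions of these two affine spaces differ by $\sum_{a<b}\hat\ga(A_a,A_b)$. This proves (\ref{E:rec}).

By a graph on $A$ we mean a set $\Gamma$ of pairs $(i,j)$ with $i\prec j$. Give it the weight $\prod_{(i,j)\in\Gamma}(L^{\hat\ga_{ij}}-1)$. Call a subset of $A$ closed if no edge leaves it. We can view $\Gamma$ as a quiver representation with one-dimensional spaces, whose subrepresentations are the closed subsets. So graphs have notions of stability and Harder-Narasimhan filtrations. Sorting all graphs by this filtration shows that the total weights of the semistable graphs also satisfy (\ref{E:rec}). Since that recursion has a unique solution, $s(A)$ is the total weight of the semistable graphs on $A$.

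Suppose $\chi(A)=0$, and let $s^\circ(A)$ be the total weight of the stable graphs. The Jordan-H\"older factors of a semistable graph partition $A$ into blocks on which $\chi$ vanishes and the graph is stable. The only condition on the remaining edges is that they form no oriented cycle of blocks. Therefore $s(A)-s^\circ(A)$ is a combination of products $s^\circ(A_1)\cdots s^\circ(A_r)$ over such partitions with $r\geq2$.

If $A$ is not admissible, then $s(A)=0$ and every partition of $A$ has a block which is not admissible. By induction $s^\circ(A)=0$. Since $B$ is minimal, it follows that $s(B)=s^\circ(B)$. A stable graph is connected, and a tree is stable exactly when it is a flow tree. Hence
\begin{equation}\label{E:limit}
\lim_{L\to1}(L-1)^{1-|B|}s(B)=\hat c .
\end{equation}

By minimality, every semistable representation with the dimension vector of our lift is stable. By King's theorem \cite{Ki}, these representations form a principal bundle over a projective moduli space, for the group of base changes modulo scalars. Let $D$ be the triangular subgroup of that group. Then $X=V_B^{ss}/D$ is a closed subvariety of the associated flag bundle, so it is projective. It is smooth because $V_B^{ss}$ is open in $V_B$.

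As $D$ is connected and solvable, $V_B^{ss}\to X$ is Zariski locally trivial. Since $[D]=(L-1)^{|B|-1}[U_B]$, we get $[X]=(L-1)^{1-|B|}s(B)$. This depends only on $v^2$, so $X$ has no odd cohomology. By (\ref{E:limit}) its total Betti number is $\hat c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quiver}(2)]
Number the elements of $B$ compatibly with the order of the colors. Put
\begin{align*}
\xi_{ij}&=z_j/z_i,& \omega_{ij}(n)&=1/(1-q^n)&&\text{for } i<j,\\
\xi_{ij}&=qz_j/z_i,& \omega_{ij}(n)&=q^n/(1-q^n)&&\text{for } i>j.
\end{align*}
For $A\subset B$, let $Z_A^+$ be the integral obtained from $Z_A$ by using $\xi_{ij}$ in place of $z_j/z_i$. This multiplies the integrand by $(z_i-t^{k_u}z_j)/(z_i-z_j)$ for each pair $i>j$ of the same color $u$. Symmetrizing with \cite[III, (1.4)]{M} shows that $Z_A^+$ is $Z_A$ times a polynomial in $t$ whose value at $t=1$ is $1$.

We may move the torus in $Z_A^+$ to $|z_i|=\varrho^i$, where $q^{1/|B|}<\varrho<1$. There all $|\xi_{ij}|<1$, and uniformly
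$$f_{ij}:=\pi_{\ga_{ij}}(\xi_{ij})-1=(1-t)\,\ga_{ij}\sum_{n\geq1}\omega_{ij}(n)(z_j/z_i)^n+O\big((1-t)^2\big).$$
Expand $\prod(1+f_{ij})$ as a sum over sets of directed edges, and let $Z_A^c$ be the part of $Z_A^+$ that comes from the edge sets connecting $A$. Then
\begin{equation}\label{E:mayer}
Z_A^+=\sum Z^c_{A_1}\cdots Z^c_{A_r},
\end{equation}
summed over the set partitions of $A$. By part (1) and induction, $Z_A^c=0$ unless $A$ is admissible.

For admissible $A$, the terms of lowest order in $1-t$ come from trees. On a tree, the constant term forces the exponent $n$ on the edge $(i,j)$ to be $n_{ij}$. Thus
$$Z_A^c=(1-t)^{|A|-1}T_A+O\big((1-t)^{|A|}\big),\qquad T_A=\sum_{\text{flow trees }T}\ \prod_{(i,j)\in T}\ga_{ij}\,\omega_{ij}(n_{ij}).$$
In (\ref{E:mayer}) for $B$, the terms of order $|B|-m$ come from the partitions into $m$ admissible blocks, and there are no terms of lower order. All blocks of such a partition are minimal. So it remains to show that $(1-q)^{|A|-1}T_A$ is finite and positive on $[0,1]$ when $A$ is minimal.

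Consider a linear order $w_1\prec w_2\prec\cdots$ of $A$ in which $\chi$ is positive on every nonempty proper initial segment. Put
$$W_\prec=\prod_{p=1}^{|A|-1}\omega_{w_pw_{p+1}}\big(\chi(\{w_1,\dots,w_p\})\big).$$
Any order in which all edges of a flow tree $T$ increase is of this kind, because $\chi$ of an initial segment is the sum of the $n_{ij}$ over the edges leaving it. Summing over these orders, we have
\begin{equation}\label{E:ppart}
\prod_{(i,j)\in T}\omega_{ij}(n_{ij})=\sum_\prec W_\prec .
\end{equation}
This is the usual decomposition of $P$-partitions. Indeed, for $0<q<1$ the left side is the sum of $q^{\sum_i\chi(u_i)y_i}=q^{\sum n_{ij}(y_i-y_j)}$ over the maps $y:A\to\mathbb Z$, modulo constants, such that $y_i\geq y_j$ on each edge, strictly if $i>j$. List $A$ by decreasing $y$ and break ties by the numbering. The conditions on $y$ say exactly that all edges increase in this order, and the maps giving the order $\prec$ contribute $W_\prec$.

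Removing leaves one at a time and using (\ref{E:form}) gives, for any tree $T$ on $A$,
$$\sum_{\text{lifts}}\ \prod_{(i,j)\in T}\hat\ga_{ij}=\frac{|G|}{\prod_{i\in A}k_{u_i}}\prod_{(i,j)\in T}\ga_{ij} .$$
Combining this with (\ref{E:ppart}) and Lemma \ref{L:trees}, we obtain
\begin{equation}\label{E:positive}
T_A=\frac{\prod_{i\in A}k_{u_i}}{|G|}\sum_\prec\ \sum_{\text{lifts}}\mathrm{e}(X)\,W_\prec ,
\end{equation}
where $\mathrm e(X)\geq0$ is the Euler characteristic belonging to the order and the lift. Each $(1-q)^{|A|-1}W_\prec$ is finite and nonnegative on $[0,1]$.

Finally take for $\prec$ the order of the numbering, and take a lift given by the dimension vector of a semistable representation. Then $V_A$ consists of all representations with that dimension vector, so $\mathrm e(X)>0$. In particular this order occurs in (\ref{E:positive}). It has no descents, so $(1-q)^{|A|-1}W_\prec$ is positive on all of $[0,1]$.
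\end{proof}

\section{Change of parameters}
Fix positive integers $k$ and $h$. For a set of variables $x$, let $\tilde x$ consist of the variables $t^{ka}x_j$ with $0\leq a<h$. For partitions $\la^1,\dots,\la^r$ of total weight $n\geq1$, define rational functions $K_\mu(q,t)$ by
\begin{equation}\label{E:general}
\prod_{i=1}^rP_{\la^i}(\tilde x;q,t^k)=\sum_{\mu\vdash n}K_\mu(q,t)\,P_\mu(x;q,t^h).
\end{equation}
For $r=h=1$ this is (\ref{E:change}). We call the tuple $(\la^1,\dots,\la^r;\mu)$ \emph{compatible} if
$$\langle S_{\la^1,h}\cdots S_{\la^r,h},\,S_{\mu,k}\rangle\neq0 .$$

\begin{theorem}\label{T:main}
We have $K_\mu\neq0$ if and only if $(\la^1,\dots,\la^r;\mu)$ is compatible. In that case let $m$ be the largest number of compatible tuples of positive weight whose componentwise union is the given tuple. Then
$$K_\mu\asymp\tau^{\ell(\mu)-m},\qquad \lim_{q\to1}K_\mu(q,q^\theta)=C\,\theta^{\ell(\mu)-m}\big(1+O(\theta)\big)\quad\text{with } C>0 .$$
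\end{theorem}
\begin{proof}
We build a quiver $\Omega$ out of paths. For each $\la^i$ take $h$ paths, each with one vertex for every column of $\la^i$, and with arrows pointing toward the first column. For $\mu$ take $k$ paths, each with one vertex for every column of $\mu$, and with arrows pointing away from the first column. Add an arrow from the first column of every $\la$-path to the first column of every $\mu$-path. The group $G=\mathbb Z/h\times\mathbb Z/k$ permutes the copies cyclically.

The orbits are the columns of our partitions. By (\ref{E:form}), $(u,u)$ is $k$ for a $\la$-column and $h$ for a $\mu$-column. For orbits joined by arrows $u\to v$, the number $-(u,v)$ is $k$ inside a $\la^i$, is $h$ inside $\mu$, and is $kh$ from $\la^i$ to $\mu$. Let $\chi$ be $1$ on the $\la$-columns and $-1$ on the $\mu$-columns. Let $B$ be the set of all $2n$ boxes, each colored by its column.

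Let $x$ be the variables of the first column of $\mu$. Since $\pi_{kh}(\xi)=\prod_{a<h}\pi_k(t^{ka}\xi)$, Lemma \ref{L:integral} shows that integration over the boxes of $\la^i$ gives $N_{\la^i}(t^k)P_{\la^i}(\tilde x;q,t^k)$. The same lemma, with all variables inverted, applies to the other columns of $\mu$. Together with the factor $\prod_jx_j^{-1}$ they give $N_{\bar\mu}(t^h)P_\mu(x^{-1};q,t^h)$. Orthogonality in $x$ now yields
\begin{equation}\label{E:ZK}
Z_B=K_\mu\cdot\frac{N_\mu(t^h)}{b_\mu(q,t^h)}\prod_{i=1}^rN_{\la^i}(t^k).
\end{equation}
The factor multiplying $K_\mu$ is positive and is $\asymp\tau^{2n-\ell(\mu)}$.

Next we find the admissible subsets of $B$. Take a dimension vector on $\Omega$ on which $\chi$ vanishes. By King \cite{Ki}, it carries a semistable representation if and only if there is a nonzero semi-invariant whose weight is a positive multiple of $\chi$. By the saturation theorem of Derksen and Weyman \cite{DW}, the weight may be taken to be $\chi$ itself.

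We compute this weight space by applying Cauchy's formula along each path, starting at its free end. The Schur functor arriving at a vertex of dimension $d$ must have at most $d$ rows, and the determinant at that vertex adds a column of length $d$. So the space is zero unless the dimensions on each path are the column lengths of a partition. Call these partitions $\kappa^{i,a}$ for the $\la$-paths and $\nu^b$ for the $\mu$-paths. Let $W_b$ be the space at the first column of the $b$th $\mu$-path. The dimension of the weight space is then the multiplicity of $\bigotimes_b\mathbb S_{\nu^b}W_b$ in $\bigotimes_{i,a}\mathbb S_{\kappa^{i,a}}(\bigoplus_bW_b)$, which is
$$\Big\langle\prod_{i,a}s_{\kappa^{i,a}},\ \prod_bs_{\nu^b}\Big\rangle .$$

The type of this dimension vector lists the column lengths of the unions $\bigcup_a\kappa^{i,a}$ and $\bigcup_b\nu^b$. By (\ref{E:LPP}), a nonempty subset of $B$ is therefore admissible exactly when its type lists the column lengths of a compatible tuple. Partitions of $B$ into admissible sets correspond to ways of writing our tuple as a union of compatible tuples. The theorem follows from (\ref{E:ZK}), Theorem \ref{T:quiver} and Lemma \ref{L:limit}.
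\end{proof}

We now take $r=h=1$. Write $K^k_{\la\mu}(q,t)$ for the coefficient in (\ref{E:change}), and $K^k_{\la\mu}(\al)$ for the coefficient of $P_\mu^{(k\al)}$ in $P_\la^{(\al)}$.

\begin{corollary}\label{C:support}
The following are equivalent:\\
(1) $\la\geq_k\mu$;\\
(2) the Macdonald coefficient $K^k_{\la\mu}(q,t)$ is not identically zero;\\
(3) the Hall-Littlewood coefficient $K^k_{\la\mu}(0,t)$ is not identically zero;\\
(4) the Jack coefficient $K^k_{\la\mu}(\al)$ is not identically zero;\\
(5) $\mu'\geq_k\la'$.\\
When they hold, $K^k_{\la\mu}(\al)>0$ for all sufficiently large and all sufficiently small $\al>0$.
\end{corollary}
\begin{proof}
Theorem \ref{T:main}, with $\theta=1/(k\al)$, gives the equivalence of (1)--(4) and the positivity for large $\al$. By Macdonald's duality \cite[VI.5]{M}, the bases $P_\mu(q,t)$ and $\omega P_{\mu'}(t,q)$ are dual for $\langle\ ,\ \rangle$, where $\omega$ is the standard involution. Hence $K^k_{\la\mu}(q,t)=\langle P_\la(q,t^k),\omega P_{\mu'}(t,q)\rangle$, and therefore
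\begin{equation}\label{E:dual}
P_{\mu'}(t,q)=\sum_\la K^k_{\la\mu}(q,t)\,P_{\la'}(t^k,q).
\end{equation}
In the Jack limit this reads $K^k_{\la\mu}(\al)=K^k_{\mu'\la'}(1/(k\al))$. This gives the equivalence with (5) and the positivity for small $\al$.
\end{proof}

The equivalence of (1) and (5) involves only Schur functions. It extends the fact that conjugation reverses the dominance order. The relations $\geq_k$ also compose, which lets us change both parameters at once.

\begin{corollary}\label{C:both}
For positive integers $k$ and $j$ the following are equivalent:\\
(1) $\la\geq_{kj}\mu$;\\
(2) $\la\geq_k\nu\geq_j\mu$ for some partition $\nu$;\\
(3) $P_\mu(q^j,t)$ occurs in $P_\la(q,t^k)$.
\end{corollary}
\begin{proof}
We have $K^{kj}_{\la\mu}(\al)=\sum_\nu K^k_{\la\nu}(\al)K^j_{\nu\mu}(k\al)$. Every nonzero term is positive for large $\al$, so (1) and (2) are equivalent. By (\ref{E:dual}), the coefficient in (3) is $\sum_\nu K^k_{\la\nu}(q,t)K^j_{\mu'\nu'}(t,q)$. By Corollary \ref{C:support} it vanishes unless (2) holds. Its Jack limit is a coefficient $K^{kj}_{\la\mu}(\al)$, so it is nonzero when (1) holds.
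\end{proof}

\begin{remark}
We record how the theorem specializes to the problems in the introduction.\\
(A) Setting $t=q$, we find that $s_\mu$ can occur in $P_\la(q,q^k)$ only if $\la\geq_k\mu$. This is the expansion in Haglund's conjecture. Our argument does not give the converse on this curve.\\
(B) Let $k=2$ and $\mu=(c^N)$. Then $\la\geq_2\mu$ means that $\ell(\la)\leq N$ and $\la_i+\la_{N+1-i}=2c$ for all $i$. This is the vanishing condition of \cite{RV}.\\
(C) Let $k=h=1$ and $r=2$. The theorem then contains the nonvanishing statement conjectured by Stanley. In the notation of \cite[VI.10]{M}, his polynomial $\langle J_{\la^1}J_{\la^2},J_\mu\rangle_\al$ is $c_{\la^1}c_{\la^2}c'_\mu$ times the Jack limit of $K_\mu$. When it is nonzero, its leading coefficient is therefore positive and its degree is
$$2n-\ell(\la^1)-\ell(\la^2)-\ell(\mu)+m .$$
\end{remark}

\subsection{Example: two-row functions}
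Let $\la=(a,b)$ and $|\mu|=a+b$. Put $\delta_i=\mu_i-\mu_{i+k}$ for $1\leq i\leq k$. By the Clebsch-Gordan rule, $P_\mu(q,t)$ occurs in $P_{(a,b)}(q,t^k)$ if and only if
$$\ell(\mu)\leq2k,\qquad 2\max_i\delta_i-\sum_i\delta_i\ \leq\ a-b\ \leq\ \sum_i\delta_i .$$
For instance, $P_{(3,1,1,1)}(q,t)$ does not occur in $P_{(3,3)}(q,t^2)$, although dominance and the number of rows both allow it.

The smallest case, $\la=(2)$ and $\mu=(1,1)$ with $k\geq2$, illustrates formula (\ref{E:positive}). Number the boxes of $\la$ as $1,2$ from right to left, and those of $\mu$ as $3,4$. Only the orders $1234$ and $1243$ contribute. For both, $X$ is a point when $3$ and $4$ are lifted to different paths, and is empty otherwise. Thus
$$T_B=k\cdot k(k-1)\cdot\frac{1+q}{(1-q)^2(1-q^2)}=\frac{k^2(k-1)}{(1-q)^3}.$$
The factor in (\ref{E:ZK}) is asymptotic to $k^2(1-t)^2/\big((1-q)(1-q^2)\big)$. So the leading term of $K_{\la\mu}$ is $(k-1)(1+q)\tau$, in agreement with the exact value
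$$K_{(2),(1,1)}(q,t)=(1+q)\Big(\frac{1-t^k}{1-qt^k}-\frac{1-t}{1-qt}\Big).$$

\end{document}
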